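\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathbb X}
\newcommand{\kS}{\mathcal S}
\newcommand{\kD}{\mathcal D}
\newcommand{\kL}{\mathcal L}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\0}{\Omega}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity from a single time slice]{Singularities of quasilinear parabolic systems are determined by a single time slice}
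\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bounded weak solutions to cross-diffusion systems $\p_tu=\dv(a(u)\nabla u)+f$ with a convex entropy are studied in arbitrary space dimension, without symmetry or smallness assumptions on $a$. It is shown that a point $(t_0,x_0)$ is regular if and only if the single function $u(t_0)$ is continuous at $x_0$. It even suffices that $u(t_0)$ has small mean oscillation on one suitable ball near $x_0$. As a consequence, the H\"older norm at any time is bounded exponentially in terms of a scaling critical norm at the same time, and critical norms blow up at least at a logarithmic rate, which an explicit example shows to be optimal. The proofs rest on a unique continuation theorem that holds across the singular set: if $f=0$, a solution that is constant on an open set at one instant is constant.
\end{abstract}

\subjclass[2020]{35K59; 35K51; 35B44; 35B60; 35B65}
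\keywords{Quasilinear parabolic systems; cross-diffusion; critical spaces; blow-up; unique continuation}

\maketitle

\section{Introduction}

The local theory of the quasilinear parabolic system
\begin{equation}\label{P}
\p_tu=\dv\big(a(u)\nabla u\big)+f(t,x,u,\nabla u)\quad\text{in }\0\,,\qquad \p_\nu u=0\quad\text{on }\p\0\,,
\end{equation}
is well developed, see e.g. \cite{Am93,GM,PSW18}. Much less is known about what happens at the end of the interval of existence. For the abstract problem $u'=A(u)u+f(u)$, Matioc, Roberti, and Walker \cite{MRW} construct a semiflow in a critical interpolation space $E_\alpha$. Their blow-up criteria \cite[Theorem~1.2~(v)]{MRW} involve either the norm of a smaller space $E_\theta$, $\theta>\alpha$, or uniform continuity of the orbit up to the maximal time.

The situation is similar for \eqref{P}. Its principal part is invariant under the scaling $u\mapsto u(\lambda^2t,\lambda x)$, so that $W^1_n$, $H^{n/p}_p$, and $B^{n/p}_{p,q}$ are critical spaces in dimension $n$. Amann's continuation theorems \cite{Am89,Am93} require a bound in a subcritical space, and Le's criteria \cite{Le18} require small mean oscillations on small balls, uniformly in time. In this article we show that, for bounded solutions to systems with an entropy, no oscillation bound on a time interval is needed. Whether a point is singular can be read off from the solution at that one time.

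Let $\0\subset\R^n$, $n\ge1$, be a smooth bounded domain with outer normal $\nu$. We consider solutions with values in a compact set $K\subset\R^N$, $N\ge 1$, and assume that
\begin{subequations}\label{ASS}
\begin{equation}\label{A1}
a\in C^\infty(\R^N,\R^{N\times N})\,.
\end{equation}
We suppose that there are a convex $C^2$-function $h$ on an open convex neighborhood of $K$ and a constant $c_h>0$ with
\begin{equation}\label{A2}
h''(y)a(y)\xi\cdot\xi\ge c_h|\xi|^2\,,\qquad y\in K\,,\quad \xi\in\R^N\,.
\end{equation}
The function $f$ is continuous and satisfies, for some $c_f\ge0$ and $\kappa\in[1,2)$,
\begin{equation}\label{A3}
|f(t,x,y,\zeta)|\le c_f\big(1+|\zeta|^\kappa\big)\,,\qquad y\in K\,.
\end{equation}
\end{subequations}
Condition \eqref{A2} is the usual entropy structure of cross-diffusion systems \cite{Ju15}. It holds with $h(y)=|y|^2/2$ if $a$ is positive definite. The matrices $a(y)$ may have non-real eigenvalues and Jordan blocks.

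A \emph{weak solution on $(0,T]$} is a measurable function $u:(0,T)\times\0\to K$ such that $\nabla u\in L_2((\tau,T)\times\0)$ for each $\tau>0$ and
\[
\int_0^T\!\!\int_\0\big(u\cdot\p_t\varphi-a(u)\nabla u:\nabla\varphi+f\cdot\varphi\big)=0\,,\qquad\varphi\in C_c^\infty\big((0,T)\times\ov\0,\R^N\big)\,.
\]
We use its weakly continuous representative $(0,T]\to L_2(\0)$, so that $u(t)$ is defined for every $t\in(0,T]$. A point of $(0,T]\times\ov\0$ is \emph{regular} if $u$ agrees a.e. with a continuous function in a relative neighborhood of it, and \emph{singular} otherwise. For a ball $B$ we write
\[
\osc(v,B):=\fint_B\Big|v-\fint_Bv\Big|\,.
\]
Our main result reads as follows.

\begin{thm}\label{T1}
Suppose \eqref{ASS} and let $\ell,\sigma\in(0,1)$. There is $\delta\in(0,1)$, depending only on $\ell$, $\sigma$, $\0$, and the quantities in \eqref{ASS}, such that the following holds for each weak solution $u$ on $(0,T]$ and each $(t_0,x_0)\in(0,T]\times\ov\0$.
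\begin{itemize}
\item[\bf(i)] {\bf (One time, one ball)} Let $0<r\le\delta\min\{1,\sqrt{t_0}\}$. Assume that
\[
\osc(u(t_1),B)\le\delta
\]
for some $t_1\in[t_0-\delta r^2,t_0]$ and some ball $B\subset\0\cap B_r(x_0)$ of radius $\ell r$. Then $(t_0,x_0)$ is regular and
\[
|u(t_0,x)-u(t_0,x_0)|\le\Big(\frac{|x-x_0|}{\delta r}\Big)^\sigma\,,\qquad x\in\0\cap B_{\delta r}(x_0)\,.
\]
\item[\bf(ii)] {\bf (Singular set)} The point $(t_0,x_0)$ is regular if and only if $u(t_0)$ has a representative that is continuous at $x_0$.
\end{itemize}
\end{thm}

The ball $B$ need not contain $x_0$. Hence, at a singular point, $u(t_0)$ oscillates by a fixed amount on every non-tangential ball at every small scale. In particular, if $n=1$, a time slice never has a jump discontinuity. Behind Theorem~\ref{T1} is the following rigidity property, whose local version is Proposition~\ref{P:UC}.

\begin{thm}\label{T2}
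Suppose \eqref{ASS} with $f=0$, and let $u$ be a weak solution on $(0,T]$. If $u(t_0)$ is constant on a non-empty open subset of $\0$ for some $t_0\in(0,T]$, then $u$ is constant on $(0,T]\times\0$.
\end{thm}

We turn to the critical norms. Let $(\X,q)$ be one of the pairs
\begin{equation}\label{X}
\big(W^1_n(\0),n\big)\,,\qquad\big(H^{n/p}_p(\0),p\big)\ \ (1<p<\infty)\,,\qquad\big(B^{n/p}_{p,q}(\0),q\big)\ \ (1\le p,q<\infty)\,.
\end{equation}

\begin{cor}\label{C1}
Suppose \eqref{ASS} and \eqref{X}, and let $\sigma\in(0,1)$. There are $c,C>0$ with the following properties.
\begin{itemize}
\item[\bf(i)] {\bf (A priori estimate)} Each weak solution on $(0,T]$ satisfies
\[
\|u(t)\|_{C^\sigma(\ov\0)}\le C\big(1+t^{-\sigma/2}\big)\exp\big(C\|u(t)\|_\X^q\big)\,,\qquad t\in(0,T]\,.
\]
\item[\bf(ii)] {\bf (Blow-up)} Let $u\in C^{1,2}((0,T)\times\ov\0)$ be a solution to \eqref{P} with values in $K$ and $\limsup_{t\nearrow T}\|\nabla u(t)\|_\infty=\infty$, where $T<\infty$. Then the weak limit $u(T)$ belongs neither to $C(\ov\0)$ nor to $\X$, and
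\begin{equation}\label{rate}
\|u(t)\|_\X^q\ge c\,\log\frac1{T-t}\qquad\text{for all $t<T$ close to $T$}\,.
\end{equation}
\end{itemize}
\end{cor}

\begin{rem}
For each $n\ge3$, Example~\ref{Ex1} shows that the rate \eqref{rate} is attained in $W^1_n$ and in $B^{n/p}_{p,q}$, $p>n$, and that $q=\infty$ cannot be admitted. The boundary condition is not used in Theorem~\ref{T1} at interior points. This local statement fails for $\kappa=2$, since the harmonic map flow in dimension two forms singularities with bounded $W^1_2$-norm \cite{CDY92}. Our constants are obtained by compactness and are not explicit. We do not treat unbounded solutions, Dirichlet boundary points, or general tensors $a^{jk}(u)$.
\end{rem}

Let us comment on related work. The partial regularity theory of Giaquinta and Struwe \cite{GS82}, extended to entropy systems by Braukhoff, Raithel, and Zamponi \cite{BRZ22}, characterizes regular points by oscillations on space-time cylinders. Singularities from smooth data are constructed for general tensors in \cite{SJ95,Mo17}. The idea of combining a rescaling argument with Carleman estimates is due to Escauriaza, Seregin, and \v Sver\'ak \cite{ESS03}, who treat the Navier--Stokes equations; see \cite{Wa08,MS19} for the harmonic map flow and the semilinear heat equation. Blow-up rates for critical norms are obtained by Tao \cite{Ta21} and, with a single logarithm under a Type~I bound, by Barker and Prange \cite{BP21}. We borrow their summation over scales. Space-like unique continuation for linear scalar equations is proved in \cite{EF03,AV04}. All these uniqueness arguments concern a scalar principal part. Carleman estimates for complex and for non-diagonalizable constant diffusion appear in control theory \cite{RZ09,FGT15}.

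Two difficulties arise for \eqref{P}. First, the Carleman estimate for the linearization at a constant loses powers of the large parameter, so it cannot absorb a perturbation of the principal part. We use instead that this perturbation is quadratic in the unknown. Second, the rescaled limit is only a weak solution, and we have no control over the location of its singularities. We therefore enlarge a region where it is smooth and very close to a constant. Near the time $t=0$ at which the slice is constant, the boundary of this region can be moved at a speed of order $1/(|t|\log(1/|t|))$. Since this speed is not integrable, the region grows by a fixed amount before that time is reached.

Section~\ref{S2} collects the facts on weak solutions that we need, and Section~\ref{S3} contains the Carleman estimate. Local unique continuation is established in Section~\ref{S4}. The results above are proved in Section~\ref{S5}, and Section~\ref{S6} provides two examples.

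\section{Compactness and Partial Regularity}\label{S2}

The results of this section are variants of those in \cite{GS82,BRZ22}. We include the proofs because we need a class that is stable under rescaling and under flattening of the boundary. The exponent $\sigma\in(0,1)$ is fixed throughout.

For $z=(t,x)$ we set $Q_r(z):=(t-r^2,t]\times B_r(x)$, $Q_r:=Q_r(0)$, and $B_r:=B_r(0)$. A \emph{cylinder} is a set $Q=(t_1,t_2]\times\omega$ with a bounded domain $\omega\subset\R^n$. Neighborhoods are relative to $Q$, and compact subsets of $Q$ may contain points with $t=t_2$. Given $\delta\in[0,1]$, let $\kS_\delta(Q)$ consist of all measurable $u:Q\to K$ such that $\nabla u$ is square integrable on compact subsets of $Q$ and, in the sense of distributions,
\begin{equation}\label{Sd}
\p_tu=\dv\big(a(u)\nabla u+G\big)+F\,,\qquad|G|\le\delta(1+|\nabla u|)\,,\quad|F|\le\delta(1+|\nabla u|^2)\,.
\end{equation}
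Slices $u(t)$ and regular points are defined as before. The class $\kS_0$ is invariant under translations and parabolic dilations. If $\ov{Q_r(z)}\subset Q$ and $r\le1$, we put
\[
E(z,r):=\min_{k\in K}\fint_{Q_r(z)}|u-k|^2+\delta r^2\,.
\]
Minimizing over $k\in\R^N$ instead changes the first term by at most a factor $4$.

By \eqref{A2}, the matrix $H:=h''(k)$ is positive definite for $k\in K$, and $H^{1/2}a(k)H^{-1/2}$ is positive definite, uniformly in $k$. In particular, the eigenvalues of $a(k)$ have positive real parts.

\begin{lemma}\label{L1}
There is $\delta_0>0$ such that the following holds.
\begin{itemize}
\item[(i)] If $u\in\kS_\delta(Q)$ with $\delta\le\delta_0$, then $\int_{Q_{r/2}(z)}|\nabla u|^2\le Cr^nE(z,r)$.
\item[(ii)] If $u_j\in\kS_{\delta_j}(Q)$ with $\delta_j\to0$, then a subsequence converges in $L_2(Q)$ to some $u\in\kS_0(Q)$. Along it, $u_j(s_j)\rightharpoonup u(s)$ in $L_2(\omega)$ whenever $s_j\to s\in(t_1,t_2]$.
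\end{itemize}
\end{lemma}

\begin{proof}
For $k\in K$, the function $h(u|k):=h(u)-h(k)-h'(k)\cdot(u-k)$ satisfies $0\le h(u|k)\le C|u-k|^2$. We test \eqref{Sd} with $(h'(u)-h'(k))\chi^2$, where $\chi$ is a cutoff function vanishing near the parabolic boundary of $Q_r(z)$. This is justified by mollification, since $u$ is bounded and its mollifications take values in the convex hull of $K$. The term at the top has a favorable sign. By \eqref{A2} and Young's inequality,
\[
\frac{c_h}2\int|\nabla u|^2\chi^2\le C\int|u-k|^2\big(|\p_t\chi^2|+|\nabla\chi|^2\big)+C\delta\int\big(1+|\nabla u|^2\big)\chi^2\,,
\]
which gives (i). Consequently, in (ii), $\nabla u_j$ is locally bounded in $L_2$, and $G_j\to0$ locally in $L_2$ and $F_j\to0$ locally in $L_1$. The Aubin--Lions lemma \cite[Corollary~4]{Si87} and the boundedness of $K$ yield a subsequence converging in $L_2(Q)$, and we may pass to the limit in \eqref{Sd}. The last claim follows from the estimate
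\[
\Big|\int(u_j(s)-u_j(s'))\cdot\varphi\Big|\le C_\varphi\big(|s-s'|^{1/2}+\delta_j\big)\,,\qquad\varphi\in C_c^\infty(\omega,\R^N)\,,
\]
which holds for $s,s'$ in compact subsets of $(t_1,t_2]$.
\end{proof}

In the following we abbreviate $\kD w:=|w|+|\nabla w|+|\nabla^2w|$.

\begin{lemma}\label{L2}
There is $\eta\in(0,\delta_0]$ such that the following holds for $u\in\kS_\delta(Q)$, $\delta\le\eta$.
\begin{itemize}
\item[(i)] If $E(z,r)<\eta$, then $z$ is regular and, for $(t,x),(t',x')\in Q_{r/2}(z)$,
\[
|u(t,x)-u(t',x')|\le CE(z,r)^{1/2}r^{-\sigma}\big(|x-x'|+|t-t'|^{1/2}\big)^\sigma\,.
\]
\item[(ii)] Let $\delta=0$. Then $u$ is smooth near each regular point. If $\fint_{Q_r(z)}|u-k|^2<\eta$ for some $k\in K$ and $r\le1$, then
\begin{equation}\label{IE}
\kD(u-k)(z)\le Cr^{-2}\Big(\fint_{Q_r(z)}|u-k|^2\Big)^{1/2}\,.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
By interior estimates, there is $C_0$ such that $\fint_{Q_\theta}|v-v(0)|^2\le C_0\theta^2$ whenever $\theta\le1/4$, $k\in K$, and $v$ solves $\p_tv=a(k)\Delta v$ in $Q_{1/2}$ with $\int_{Q_{1/2}}|v|^2\le|Q_1|$. Fix $\theta\le1/4$ with $(4C_0+1)\theta^2<\theta^{2\sigma}$. We claim that
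\begin{equation}\label{decay}
E(z,\theta r)\le\theta^{2\sigma}E(z,r)
\end{equation}
if $\delta$ and $E(z,r)$ are sufficiently small. Otherwise there are counterexamples with $\delta_j\to0$ and $0<E_j:=E(z_j,r_j)\to0$, where we may assume that the minimizing constants $k_j$ converge to some $k$. The functions
\[
v_j(t,x):=E_j^{-1/2}\big(u_j(z_j+(r_j^2t,r_jx))-k_j\big)
\]
satisfy $\fint_{Q_1}|v_j|^2\le1$ and, by Lemma~\ref{L1}~(i), $\int_{Q_{1/2}}|\nabla v_j|^2\le C$. Since $\delta_jr_j^2\le E_j$, the error terms in their equations obey
\[
|G_j|\le\delta_j^{1/2}+\delta_j|\nabla v_j|\,,\qquad|F_j|\le E_j^{1/2}\big(1+|\nabla v_j|^2\big)\,.
\]
As in Lemma~\ref{L1}~(ii), a subsequence converges in $L_2(Q_{1/2})$ to a solution of $\p_tv=a(k)\Delta v$. Thus $\limsup E(z_j,\theta r_j)/E_j\le(4C_0+1)\theta^2$ along this subsequence, a contradiction.

For $z'\in Q_{r/2}(z)$ we have $E(z',r/2)\le2^{n+2}E(z,r)$. If $\eta$ is small, iterating \eqref{decay} gives $E(z',\rho)\le C(\rho/r)^{2\sigma}E(z,r)$ for $\rho\le r/2$. Campanato's characterization of H\"older spaces yields the estimate in (i). The inequality $E(z,r)<\eta$ persists when $z$ is moved slightly forward in time within $Q$, so $z$ is regular.

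For (ii), we regard the equation as a linear system for $u-k$ with H\"older continuous coefficients close to $a(k)$. The Schauder estimates for systems in divergence form \cite{Sc96} and the usual bootstrap argument give smoothness and \eqref{IE}.
\end{proof}

\begin{lemma}\label{L3}
Let $\Sigma$ be the relatively closed set of singular points of $u\in\kS_0(Q)$. Each time slice of $\Sigma$ is a null set in $\R^n$. For each unit vector $e\in\R^n$, the orthogonal projection of $\Sigma$ onto $\R\times e^\perp$ is a null set.
\end{lemma}

\begin{proof}
By the equation, a smoothly weighted mean of $u(t)$ over a ball of radius $r$ varies in $Q_r(z)$ by at most $Cr^{-n-1}\int_{Q_r(z)}|\nabla u|$. With Poincar\'e's inequality we obtain $E(z,r)\le Cr^{-n}\int_{Q_r(z)}|\nabla u|^2$. Hence $\int_{Q_r(z)}|\nabla u|^2\ge cr^n$ for $z\in\Sigma$ and small $r$.

Let $\Sigma'\subset\Sigma$ be compact, and choose a maximal disjoint family of cylinders $Q_r(z_i)$ with $z_i=(s_i,x_i)\in\Sigma'$. It has at most $Cr^{-n}\int_{\bigcup Q_r(z_i)}|\nabla u|^2$ members, and the sets $[s_i-r^2,s_i+r^2]\times B_{2r}(x_i)$ cover $\Sigma'$. The projection of $\Sigma'$ thus has measure at most $Cr$. If $\Sigma'$ lies in one time slice, its $n$-dimensional measure is at most $C\int_{\bigcup Q_r(z_i)}|\nabla u|^2$. Both bounds tend to zero as $r\to0$.
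\end{proof}

\section{A Carleman Estimate}\label{S3}

In this section and the next we fix $k\in K$ and allow all constants to depend on $k$. We set $P:=\p_t-a(k)\Delta$. If $u\in\kS_0(Q)$ and $w:=u-k$, then $Pw=\dv((a(u)-a(k))\nabla w)$, so that
\begin{equation}\label{quad}
|Pw|\le C(\kD w)^2\qquad\text{at regular points}\,.
\end{equation}
We use weights of the form
\begin{equation}\label{Phi}
\Phi(t,x):=\lambda(t)\big(g(x)-b(t)\big)\,,\qquad g(x):=c_*(1-|x|^2)^\beta\,,\qquad(t,x)\in I\times B_1\,.
\end{equation}
Here $I$ is an open interval, $b\in C^\infty(I)$, and $\lambda>0$ solves $\lambda'=\iota\lambda^2$ with $\iota\in\{0,1\}$. Thus $\lambda$ is either constant or of the form $1/(\alpha-t)$. We write $\|\cdot\|$ for the norm of $L_2(I\times B_1)$.

\begin{prop}\label{P:C}
There are $\beta\in(1,2)$, $c_*\in(0,1)$, $b_0\in(0,c_*/9)$, and $\lambda_0,C\ge1$ with the following property. Let $v\in C_c^\infty(I\times B_1,\C^N)$, and assume that
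\begin{equation}\label{cond}
\lambda\ge\lambda_0\,,\qquad|b|+\frac{|b'|}{\lambda}+\frac{|b''|}{\lambda^2}\le20b_0\,,\qquad g\ge b_0\qquad\text{on }\supp v\,.
\end{equation}
If $\iota=0$, assume also that $g\le9b_0$ on $\supp v$. Then
\begin{equation}\label{Carl}
\|e^\Phi\,\kD v\|\le C\,\|\lambda^Ne^\Phi Pv\|\,.
\end{equation}
\end{prop}

\begin{proof}
We proceed in three steps.\medskip

\noindent{\bf (i) The scalar operator.} Let $d$ be an eigenvalue of $a(k)$, let $L:=\p_t-d\Delta$, and write $\gamma:=1/d=\gamma_1+i\gamma_2$, so that $\gamma_1>0$. Then $\kL:=-\gamma e^\Phi Le^{-\Phi}=\mathsf S+\mathsf A$, where
\[
\mathsf S:=\Delta+|\nabla\Phi|^2+\gamma_1\Phi_t-i\gamma_2\p_t\,,\qquad\mathsf A:=-2\nabla\Phi\cdot\nabla-\Delta\Phi-\gamma_1\p_t+i\gamma_2\Phi_t
\]
are symmetric and skew-symmetric, respectively. Their commutator is
\begin{align*}
[\mathsf S,\mathsf A]={}&-4\dv(\nabla^2\Phi\,\nabla\,\cdot\,)+2i\gamma_2(2\nabla\Phi_t\cdot\nabla+\Delta\Phi_t)\\
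&+4\nabla^2\Phi\,\nabla\Phi\cdot\nabla\Phi+4\gamma_1\nabla\Phi\cdot\nabla\Phi_t+|\gamma|^2\Phi_{tt}-\Delta^2\Phi\,.
\end{align*}
Let $V$ be a scalar test function whose support is as in the statement. Then
\begin{equation}\label{comm}
\begin{aligned}
\|\kL V\|^2\ge\int\Big\{&4\nabla^2\Phi\,\nabla V\cdot\nabla\ov V-4\gamma_2\nabla\Phi_t\cdot\im(\ov V\nabla V)\\
&+\big(4\nabla^2\Phi\,\nabla\Phi\cdot\nabla\Phi+4\gamma_1\nabla\Phi\cdot\nabla\Phi_t+|\gamma|^2\Phi_{tt}-\Delta^2\Phi\big)|V|^2\Big\}\,.
\end{aligned}
\end{equation}
On $\supp V$ we have $\nabla\Phi_t=\iota\lambda^2\nabla g$ and, by \eqref{cond},
\[
|\Phi_t|\le\lambda^2(\iota g+20b_0)\,,\qquad\Phi_{tt}\ge2\lambda^3(\iota g-20b_0)\,.
\]
Moreover, with $\theta:=(\beta-1)/\beta$ and $R:=|\nabla g|^2/g$,
\[
\nabla^2g\ge\theta\,\frac{\nabla g\otimes\nabla g}{g}-4c_*\,,\qquad R=4c_*\beta^2|x|^2(1-|x|^2)^{\beta-2}\,.
\]
We fix $\beta<2$ so close to $2$ that $\theta\ge1/4$ and $2|\gamma|^2-\gamma_2^2/\theta\ge\gamma_1^2$ for all eigenvalues. Completing the square gives
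\[
\frac{4\lambda\theta}{g}|\nabla g\cdot\nabla V|^2-4\iota|\gamma_2|\lambda^2|\nabla g\cdot\nabla V||V|\ge-\frac{\iota\gamma_2^2}{\theta}\lambda^3g|V|^2\,.
\]
Since $\gamma_1\nabla\Phi\cdot\nabla\Phi_t\ge0$, we infer from \eqref{comm} that
\begin{equation}\label{comm2}
\begin{aligned}
\|\kL V\|^2\ge{}&-16c_*\int\lambda|\nabla V|^2\\
&+\int\lambda^3\Big(g\big(R^2+\iota\gamma_1^2-16c_*R\big)-40|\gamma|^2b_0-\frac{|\Delta^2g|}{\lambda^2}\Big)|V|^2\,.
\end{aligned}
\end{equation}
To control the first term, we multiply $\kL V$ by $\lambda\ov\gamma\ov V$, integrate, and take real parts. This yields
\begin{align*}
\gamma_1\int\lambda|\nabla V|^2\le\int\Big\{&\lambda|\gamma||V||\kL V|+2\lambda|\gamma_2||\nabla\Phi||V||\nabla V|\\
&+\Big(\lambda\gamma_1|\nabla\Phi|^2+\lambda|\gamma|^2\Phi_t+\frac{|\gamma|^2}2\lambda'\Big)|V|^2\Big\}\,,
\end{align*}
and hence, by Young's inequality,
\begin{equation}\label{en}
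\int\lambda|\nabla V|^2\le C_1\|\kL V\|^2+C_1\int\lambda^3\big(g(R+\iota)+b_0+\lambda^{-1}\big)|V|^2\,.
\end{equation}
Inserting \eqref{en} into \eqref{comm2}, we arrive at $\int\lambda^3W|V|^2\le C_2\|\kL V\|^2$ with
\[
W:=g\big(R^2+\iota\gamma_1^2-C_2c_*(R+\iota)\big)-C_2b_0-C_2\lambda^{-1}-\lambda^{-2}|\Delta^2g|\,.
\]
The constants $C_1,C_2\ge1$ depend only on the eigenvalues of $a(k)$.\medskip

\noindent{\bf (ii) Choice of the parameters.} Choose $c_*$ so small that
\[
C_2c_*(R+\iota)\le\tfrac12(R^2+\iota\gamma_1^2)\qquad\text{if $\iota=1$ or $R\ge1$}\,.
\]
Since $\beta<2$, we have $R\to\infty$ as $|x|\to1$. Thus there is $g_0\in(0,c_*)$ such that $R^2\ge2(C_2+2)$ where $g\le g_0$. Next choose $b_0\le g_0/9$ with $2(C_2+2)b_0\le g_0\gamma_1^2$ for all eigenvalues. For both values of $\iota$ we then have $g(R^2+\iota\gamma_1^2)/2\ge(C_2+2)b_0$ on $\supp V$. Hence $W\ge b_0$ there if $\lambda_0$ is large, and together with \eqref{en},
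\[
\|\lambda^{3/2}V\|+\|\lambda^{1/2}\nabla V\|\le C\|\kL V\|\,.
\]

\noindent{\bf (iii) The system.} Write $V=e^\Phi y$. Plancherel's theorem gives
\[
\|\nabla^2(\lambda^{-1}V)\|\le C\|L(\lambda^{-1}V)\|\le C\big(\|e^\Phi Ly\|+\|\nabla V\|+\|\lambda V\|\big)\,.
\]
Consequently, $\|\lambda^{3/2}e^\Phi y\|+\|\lambda^{-1}e^\Phi\kD y\|\le C\|e^\Phi Ly\|$. We apply this to $\lambda^jy$ and note that $L(\lambda^jy)=\lambda^jLy+\iota j\lambda^{j+1}y$. After increasing $\lambda_0$, the last term is absorbed, and
\begin{equation}\label{scal}
\|\lambda^{j-1}e^\Phi\kD y\|\le C\|\lambda^je^\Phi Ly\|\,,\qquad1\le j\le N\,.
\end{equation}
By a unitary change of basis we may assume that $a(k)$ is upper triangular with diagonal entries $d_j$. Then $(\p_t-d_j\Delta)v_j=(Pv)_j+\sum_{l>j}a_{jl}(k)\Delta v_l$, so \eqref{scal} implies
\[
\|\lambda^{j-1}e^\Phi\kD v_j\|\le C\|\lambda^Ne^\Phi Pv\|+C\sum_{l>j}\|\lambda^{l-1}e^\Phi\kD v_l\|\,.
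\]
Downward induction on $j$ proves \eqref{Carl}.
\end{proof}

\section{Unique Continuation across the Singular Set}\label{S4}

We keep the parameters of Proposition~\ref{P:C} and define radii $1>\rho_1>\dots>\rho_9>0$ by requiring that $g=jb_0$ on $\p B_{\rho_j}$. The next lemma will compensate for the factor $\lambda^N$ in \eqref{Carl}.

\begin{lemma}\label{L4}
Given $C_0,m,\lambda_1\ge1$, $c_0>0$, and $\varpi>1$, there is $\e_0>0$ with the following property. Let $\e\le\e_0$ and $\Lambda\ge\lambda_1$. If $S:[0,\Lambda]\to[0,\infty)$ satisfies $S\le C_0\e$ on $[0,\lambda_1]$ and
\[
S(\lambda)\le C_0\lambda^m\big(S(\lambda/\varpi)^\varpi+\e e^{-c_0\lambda}\big)\,,\qquad\lambda\in[\lambda_1,\Lambda]\,,
\]
then $S(\Lambda)\le1$.
\end{lemma}

\begin{proof}
Put $l:=m/(\varpi-1)$ and $\tilde S(\lambda):=C_1\lambda^lS(\lambda)$, where $C_1\ge1$ is chosen such that $C_0C_1^{1-\varpi}\varpi^{l\varpi}\le1/2$. Since $l+m=l\varpi$, we obtain $\tilde S(\lambda)\le\tilde S(\lambda/\varpi)^\varpi/2+C\e$ on $[\lambda_1,\Lambda]$, and $\tilde S\le C\e$ on $[0,\lambda_1]$. If $C\e\le1/2$, induction gives $\tilde S\le1$.
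\end{proof}

We first propagate smallness in space. No regularity of $u$ is assumed.

\begin{prop}\label{P:S}
There are $\vartheta,\delta_*\in(0,1)$ with the following property. Let $Z:=(-2,2]\times B_1$, $u\in\kS_0(Z)$, and $w:=u-k$. If $\delta:=\|w\|_{L_2((-2,2)\times B_{\rho_7})}\le\delta_*$, then all points of $\{0\}\times\ov B_{\rho_4}$ are regular, and $\kD w\le\delta^\vartheta$ at these points.
\end{prop}

\begin{proof}
{\bf (i) Small solutions.} We first assume in addition that $\|w\|_{L_2(Z)}\le\e$, for a small constant $\e$ fixed below. Let $Z':=[-3/2,3/2]\times\ov B_{\rho_1}$. By Lemma~\ref{L2}, $w$ is smooth near $Z'$ with $\kD w\le C\e$ on $Z'$, and $\kD w\le C\delta$ on a fixed neighborhood of $[-3/2,3/2]\times\ov B_{\rho_8}$. For constant $\lambda\ge0$, set
\[
\phi(t,x):=g(x)-b_0(3+6t^2)\,,\qquad S(\lambda):=\max_{Z'}e^{\lambda\phi}\kD w\,.
\]
Let $\chi$ be a cutoff function supported in $\{|t|<3/2,\ b_0<g<9b_0\}$ and equal to $1$ on $\{|t|\le1,\ 2b_0\le g\le8b_0\}$. Note that $\phi\le1$ and that
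\begin{equation}\label{chi}
\chi(t,x)\neq1\quad\Longrightarrow\quad\phi(t,x)\le-b_0\ \text{ or }\ |x|<\rho_8\,.
\end{equation}
For large $\lambda$ we may apply Proposition~\ref{P:C} with $\iota=0$ and $\Phi=\lambda\phi$ to $\chi w$. In view of \eqref{quad} and \eqref{chi}, we get
\[
\|e^{\lambda\phi}\chi w\|\le C\lambda^N\big(S(\lambda/2)^2+\e e^{-b_0\lambda}+\delta e^\lambda\big)\,.
\]
Let $z\in Z'$, and observe that $\lambda\phi$ varies by at most $C$ on $Q_{1/\lambda}(z)$. If $\chi=1$ on this cylinder, then \eqref{IE} gives $(e^{\lambda\phi}\kD w)(z)\le C\lambda^{n+3}\|e^{\lambda\phi}\chi w\|$. Otherwise \eqref{chi} gives $(e^{\lambda\phi}\kD w)(z)\le C(\e e^{-b_0\lambda}+\delta e^\lambda)$. Hence there are $C_0$ and $\lambda_1$, independent of $\e$ and $\delta$, such that $S\le C_0\e$ on $[0,\lambda_1]$ and
\[
S(\lambda)\le C_0\lambda^{N+n+3}\big(S(\lambda/2)^2+\e e^{-b_0\lambda}\big)\qquad\text{if }\lambda\ge\lambda_1\text{ and }\delta e^{2\lambda}\le\e\,.
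\]
We fix $\e$ so small that Lemma~\ref{L4} applies, and require $\delta_*\le\min\{\e^2,\e e^{-2\lambda_1}\}$. Then $S(\Lambda)\le1$ for $\Lambda=\frac12\log(\e/\delta)$, and for all large $\Lambda$ if $\delta=0$. Since $\phi\ge b_0$ on $\{0\}\times\ov B_{\rho_4}$, we conclude that $\kD w\le(\delta/\e)^{b_0/2}\le\delta^{b_0/4}$ there. We set $\vartheta:=b_0/4$.\medskip

\noindent{\bf (ii) The case $\delta=0$.} Dropping the additional assumption, we show that $\delta=0$ implies $w=0$ in $Z$. Let $s\in(-2,2)$, and let $\Gamma\subset B_1$ be a compact segment starting in $B_{\rho_7}$ such that $\{s\}\times\Gamma$ consists of regular points. Then $w$ is uniformly continuous on $I_0\times\Gamma'$ for an open interval $I_0\ni s$ and a neighborhood $\Gamma'$ of $\Gamma$.

Let $r$ be small, $x\in\Gamma$, and let $I\subset I_0$ be an interval such that $w=0$ on $I\times B_{\rho_7r}(x)$. By uniform continuity, $w$ is as small as we like on $I\times B_r(x)$. The rescaled version of (i) therefore shows that $w=0$ on $I'\times B_{\rho_4r}(x)$, where $I'$ is $I$ shortened by $2r^2$ at each end. We may now move $x$ along $\Gamma$ by $(\rho_4-\rho_7)r$ and repeat. After $O(1/r)$ steps we reach the end of $\Gamma$, and the time interval has been shortened by $O(r)$ only. Thus $w=0$ on $\{s\}\times\Gamma$.

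By Lemma~\ref{L3}, almost every line with a given spatial direction $e$ avoids the singular set. Hence $w=0$ a.e. in $(-2,2)\times(B_1\cap(B_{\rho_7}+\R e))$. Finitely many such sets cover $(-2,2)\times B_1$.\medskip

\noindent{\bf (iii) Conclusion.} By Lemma~\ref{L1}~(ii) and step (ii), $\|w_j\|_{L_2(Z)}\to0$ for any sequence of solutions with $\|w_j\|_{L_2((-2,2)\times B_{\rho_7})}\to0$. So the additional assumption in (i) holds automatically if $\delta_*$ is small enough.
\end{proof}

We can now prove the central result.

\begin{prop}\label{P:UC}
Let $u\in\kS_0((t_1,t_0]\times\omega)$. Assume that $u(t_0)$ equals a constant $k$ on a non-empty open subset of $\omega$. Then all points of $\{t_0\}\times\omega$ are regular, and $u(t_0)=k$ in $\omega$.
\end{prop}

\begin{proof}
We divide the proof into several steps.\medskip

\noindent{\bf (i) Reduction.} Let $t_0=0$. Denote by $\omega_0$ the interior of the set of all $x\in\omega$ such that $(0,x)$ is regular and $u(0,x)=k$. By Lemma~\ref{L3}, $\omega_0\neq\emptyset$, and in particular $k\in K$. It suffices to prove that
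\begin{equation}\label{grow}
B_R(x)\subset\omega\,,\quad\ov B_{\rho_2R}(x)\subset\omega_0\quad\Longrightarrow\quad B_{\rho_1R}(x)\subset\omega_0\,.
\end{equation}
Indeed, if $\omega_0\neq\omega$, we choose $x\in\omega_0$ very close to a point of $\omega\cap\p\omega_0$ and $R:=2\dist(x,\p\omega_0)/(\rho_1+\rho_2)$, and then \eqref{grow} is violated. By scaling we may take $x=0$ and $R=1$ in \eqref{grow}.

The function $w:=u-k$ is then smooth near $\{0\}\times\ov B_{\rho_2}$, and $w(0)=0$ near $\ov B_{\rho_2}$. Differentiating the equation, we see inductively that all derivatives of $w$ vanish on $\{0\}\times\ov B_{\rho_2}$. Put $m:=N+2$. For all sufficiently large $\lambda_2\ge\lambda_0$, the set $[-1/\lambda_2,0]\times\ov B_{\rho_2}$ therefore consists of regular points, and
\begin{equation}\label{flat}
\kD w\le|t|^m\qquad\text{on }[-1/\lambda_2,0]\times\ov B_{\rho_2}\,.
\end{equation}

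\noindent{\bf (ii) A family of regions.} We shall choose $\lambda_2$, then a constant $M$, and then take $J$ large. Let $\alpha$ be any number with
\[
0<\alpha\le\frac1{2\exp\exp\exp(J+2)}\,.
\]
Fix $\Psi\in C_c^\infty((-2,2),[0,1])$ with $\Psi(0)=1$. For $t\in I:=(\alpha-1/\lambda_2,\alpha)$ and $\varsigma\in[0,1]$, define
\[
\lambda(t):=\frac1{\alpha-t}\,,\qquad\psi(t):=\Psi\big(\log\log\log\lambda(t)-J\big)\,,\qquad b_\varsigma(t):=b_0\big(2-\varsigma\psi(t)\big)\,.
\]
On $\supp\psi$ we have $\exp\exp\exp(J-2)\le\lambda\le1/(2\alpha)$. In particular, $\psi=0$ for $t>-\alpha$. Moreover,
\begin{equation}\label{slow}
|\psi'|\le\frac{C\lambda}{\log\lambda\,\log\log\lambda}\,,\qquad|\psi''|\le\frac{C\lambda^2}{\log\lambda}\,,
\end{equation}
so $b_\varsigma$ satisfies the second condition in \eqref{cond} if $J$ is large. We introduce the sets
\[
V_\varsigma:=\big\{(t,x)\in I\times B_1\,:\,t\le0\,,\ g(x)\ge b_\varsigma(t)\big\}
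\]
and the statements
\begin{equation}\tag{H$_\varsigma$}
\text{all points of $V_\varsigma$ are regular, and $\kD w\le\lambda^{-m}$ on $V_\varsigma$}\,.
\end{equation}
By \eqref{flat}, (H$_0$) is true. Our goal is (H$_1$).\medskip

\noindent{\bf (iii) Exponential smallness inside $V_\varsigma$.} Assume (H$_\varsigma$), and let $\Phi:=\lambda(g-b_\varsigma)$. We claim that
\begin{equation}\label{expsmall}
\|e^\Phi w\|_{L_2(V_\varsigma)}\le C_*
\end{equation}
with $C_*$ independent of $\varsigma$, $J$, and $\alpha$. Let $\chi_0\in C^\infty(\R,[0,1])$ vanish on $(-\infty,3/2]$ and equal $1$ on $[2,\infty)$. Set $v:=\chi_0(\Phi)\chi_0(\lambda/\lambda_2)w$ for $t\le0$ and $v:=0$ for $t>0$. Near $t=0$ the support of $v$ lies in $I\times\ov B_{\rho_2}$, where $w$ vanishes to infinite order at $t=0$. Hence $v\in C_c^\infty(I\times B_1,\R^N)$ with $\supp v\subset V_\varsigma$, and Proposition~\ref{P:C} applies with $\iota=1$.

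At points of $\supp v$ where $\Phi>2$ and $\lambda>2\lambda_2$, we have $v=w$. There \eqref{quad} and (H$_\varsigma$) give
\[
\lambda^N|Pv|\le C\lambda^{N-m}\kD v\le C\lambda_2^{-2}\kD v\,.
\]
We fix $\lambda_2$ so large that this contribution is absorbed by the left-hand side of \eqref{Carl}. At all other points of $V_\varsigma$ we have $\Phi\le2\lambda_2$. The derivatives of the cutoff functions occurring in $Pv$ are bounded by $C\lambda^2$, so $\lambda^N|Pv|\le C\lambda^{N+2}\kD w\le C$ at these points. Thus $\|e^\Phi v\|\le Ce^{2\lambda_2}$. Since $e^\Phi|w|\le e^{2\lambda_2}$ on the part of $V_\varsigma$ where $v\neq w$, \eqref{expsmall} follows.\medskip

\noindent{\bf (iv) Moving the boundary.} We show that (H$_\varsigma$) implies (H$_{\varsigma'}$) for $\varsigma':=\min\{1,\varsigma+\alpha\}$. Let $(t_*,x_*)\in V_{\varsigma'}\setminus V_\varsigma$ and $\lambda_*:=\lambda(t_*)$. Then $t_*\in\supp\psi$, $\rho_2\le|x_*|\le\rho_1$, and
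\begin{equation}\label{gap}
g(x_*)\ge b_\varsigma(t_*)-\alpha\ge b_\varsigma(t_*)-1/\lambda_*\,.
\end{equation}
In particular, $\lambda_*\to\infty$ as $J\to\infty$, and all estimates below hold for $J$ large, independently of $\varsigma$, $\alpha$, and $(t_*,x_*)$. Put
\[
r:=\frac{M\log\lambda_*}{\lambda_*}\,,\qquad x_1:=x_*-\rho_4r\frac{x_*}{|x_*|}\,,\qquad Z_*:=(t_*-2r^2,t_*+2r^2]\times B_{\rho_7r}(x_1)\,.
\]
Since $2r^2\le1/(2\lambda_*)$ and $\alpha\le1/(2\lambda_*)$, we have $t\le0$, $t\in I$, and $\lambda_*/2\le\lambda\le2\lambda_*$ on $Z_*$. Moreover, $|x|\le|x_*|-(\rho_4-\rho_7)r$ on $Z_*$. Hence
\[
g(x)\ge g(x_*)+3c_1r\qquad\text{on }Z_*
\]
with $c_1>0$ depending only on $g$ and $b_0$. By \eqref{slow},
\[
|b_\varsigma(t)-b_\varsigma(t_*)|\le\frac{CMr}{\log\log\lambda_*}\le c_1r\qquad\text{on }Z_*\,,
\]
and also $1/\lambda_*\le c_1r$. Together with \eqref{gap}, this shows that $g-b_\varsigma\ge c_1r$ on $Z_*$. Thus $Z_*\subset V_\varsigma$ and $\Phi\ge\frac12c_1M\log\lambda_*$ on $Z_*$.

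Now consider the function $w(t_*+r^2t,x_1+rx)$ on $Z=(-2,2]\times B_1$. By \eqref{expsmall}, its norm $\delta$ in $L_2((-2,2)\times B_{\rho_7})$ satisfies
\[
\delta\le C_*r^{-(n+2)/2}\lambda_*^{-c_1M/2}\le\lambda_*^{n+2-c_1M/2}\,.
\]
We fix $M$ such that $\vartheta(c_1M/2-n-2)\ge m+2$. As $|x_*-x_1|=\rho_4r$, Proposition~\ref{P:S} shows that $(t_*,x_*)$ is regular and
\[
\kD w(t_*,x_*)\le r^{-2}\delta^\vartheta\le\lambda_*^{-m}\,.
\]
This proves (H$_{\varsigma'}$). After finitely many such steps we obtain (H$_1$).\medskip

\noindent{\bf (v) Conclusion.} Given $t<0$ close to zero, we take $J:=\log\log\log(1/|t|)$. By (H$_1$), $|w(t,x)|\le(\alpha-t)^m$ whenever $g(x)\ge b_0(2-\psi(t))$. Since $\psi(t)\to1$ as $\alpha\to0$, we get $|w(t,x)|\le|t|^m$ for $x\in B_{\rho_1}$. By Lemma~\ref{L2}, all points of $\{0\}\times B_{\rho_1}$ are regular, and $w$ vanishes at these points. This proves \eqref{grow}.
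\end{proof}

\section{The Boundary Value Problem: Proof of Theorem~\ref{T1}, Theorem~\ref{T2}, and Corollary~\ref{C1}}\label{S5}

Theorem~\ref{T1} is based on the following consequence of Proposition~\ref{P:UC}.

\begin{prop}\label{P:1}
Given $\ell\in(0,1)$, there is $\delta_1\in(0,\eta]$ with the following property. Let $u\in\kS_{\delta_1}(Q_1)$ satisfy $\osc(u(t_1),B)\le\delta_1$ for some $t_1\in[-\delta_1,0]$ and some ball $B\subset B_1$ of radius $\ell$. Then $E(0,\rho)<\eta$ for some $\rho\in[\delta_1,1/2]$.
\end{prop}

\begin{proof}
Otherwise there are counterexamples $u_j$ with parameters $\delta_j\to0$, times $s_j\to0$, and balls $B^j$. After passing to a subsequence, the centers of $B^j$ and the means of $u_j(s_j)$ over $B^j$ converge. By Lemma~\ref{L1}~(ii), we may also assume that $u_j\to u\in\kS_0(Q_1)$ in $L_2(Q_1)$ and $u_j(s_j)\rightharpoonup u(0)$. Hence $u(0)$ is constant on a ball. By Proposition~\ref{P:UC}, the origin is a regular point of $u$. Thus $\fint_{Q_\rho}|u-k|^2<\eta/2$ for some $k\in K$ and $\rho\in(0,1/2]$. The quantity $E(0,\rho)$ associated with $u_j$ is then smaller than $\eta$ for large $j$, a contradiction.
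\end{proof}

\subsection*{Proof of Theorem~\ref{T1}}
\noindent{\bf (i)} Assume first that $B_r(x_0)\subset\0$. By \eqref{A3}, the function $u(t_0+r^2t,x_0+rx)$ belongs to $\kS_{Cr^{2-\kappa}}(Q_1)$. If $\delta$ is small, Proposition~\ref{P:1} and Lemma~\ref{L2}~(i) give the claim.

Let now $\dist(x_0,\p\0)<r$. Near the boundary point closest to $x_0$ we use normal coordinates $X(y)=\varphi(y')-y_n\nu(\varphi(y'))$, where $\varphi$ parametrizes $\p\0$ and $DX(0)$ is orthogonal. The matrix $\mathsf g:=DX^\top DX$ satisfies $\mathsf g_{jn}=0$ for $j<n$. Let $\mathsf j:=\sqrt{\det\mathsf g}$, and let $\tilde u$ and $\tilde f$ be $u$ and $f(\cdot,\cdot,u,\nabla u)$ in the new coordinates. We extend $\tilde u$, $\tilde f$, $\mathsf g$, and $\mathsf j$ evenly in $y_n$. Splitting test functions into their even and odd parts, we find that
\[
\mathsf j\,\p_t\tilde u=\dv\big(\mathsf j\,a(\tilde u)\nabla\tilde u\,\mathsf g^{-1}\big)+\mathsf j\tilde f
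\]
holds across $\{y_n=0\}$. Since $\mathsf j$ is Lipschitz continuous, this has the form of the equation in \eqref{Sd} with
\[
G=a(\tilde u)\nabla\tilde u\,(\mathsf g^{-1}-1)\,,\qquad F=\tilde f+a(\tilde u)\nabla\tilde u\,\mathsf g^{-1}\nabla\log\mathsf j\,,\qquad|\mathsf g^{-1}-1|\le C|y|\,.
\]
With $y_0:=X^{-1}(x_0)$, the function $\tilde u(t_0+4r^2t,y_0+2ry)$ thus belongs to $\kS_{Cr^{2-\kappa}}(Q_1)$. For small $r$, the set $X^{-1}(B)\subset B_{2r}(y_0)$ contains a ball of radius $\ell r/2$, on which the mean oscillation of $\tilde u(t_1)$ is at most $C\delta$. We conclude as before, using Proposition~\ref{P:1} with $\ell/4$ in place of $\ell$.\medskip

\noindent{\bf (ii)} Since $\0$ is smooth, there is $r_\0>0$ such that each $x_0\in\ov\0$ admits a unit vector $e$ with
\begin{equation}\label{balls}
B^r:=B_{r/8}(x_0+re/2)\subset\0\cap B_r(x_0)\,,\qquad0<r\le r_\0\,.
\end{equation}
If $u(t_0)$ is continuous at $x_0$, then $\osc(u(t_0),B^r)\to0$ as $r\to0$, and (i) applies with $\ell=1/8$. The converse is clear.\qed

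\subsection*{Proof of Theorem~\ref{T2}}
By Proposition~\ref{P:UC}, $u(t_0)=k\in K$ in $\0$. By Theorem~\ref{T1}, all points of $\{t_0\}\times\ov\0$ are regular. If $t_0<T$, we test the equation with $h'(u)-h'(k)$ and obtain $\nabla u=0$, hence $u=k$, for $t\ge t_0$. It remains to show that $u=k$ on an interval $(t_0-\tau/2,t_0]$. Indeed, weak continuity then excludes a smallest positive time from which on $u=k$.

By Lemma~\ref{L2}~(i), the reflection above, and Schauder theory \cite{Sc96,LSU}, $w:=u-k$ is smooth on $[t_0-\tau_0,t_0]\times\ov\0$ for some $\tau_0\in(0,1)$, and $\p_\nu w=0$. By \eqref{quad} and interpolation,
\begin{equation}\label{interp}
\|Pw(t)\|_2\le C\|w(t)\|_{W^2_4}^2\le C\|w(t)\|_2^{3/2}\,,\qquad t\in[t_0-\tau_0,t_0]\,.
\end{equation}
For $\tau\le\tau_0$ we use the time variable $\phi:=1/2+(t-t_0)/\tau\in[-1/2,1/2]$. Let $\mu\ge0$, $\lambda\ge1$, and let $d$ be an eigenvalue of $a(k)$. If $\p_\phi y+\mu dy=G$ and $y(\pm1/2)=0$, then
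\[
\max e^{\lambda\phi}|y|\le\|e^{\lambda\phi}G\|_{L_2}\,,\qquad|\mu\re d-\lambda|\,\|e^{\lambda\phi}y\|_{L_2}\le\|e^{\lambda\phi}G\|_{L_2}\,.
\]
The first bound follows by integrating from the left or the right endpoint, according to the sign of $\mu\re d-\lambda$, and the second by multiplying with $e^{2\lambda\phi}\ov y$. Together they give $\mu\|e^{\lambda\phi}y\|_{L_2}\le C\lambda\|e^{\lambda\phi}G\|_{L_2}$. We expand in eigenfunctions of the Neumann Laplacian and triangularize $a(k)$ as in Proposition~\ref{P:C}. This yields
\[
\max_\phi e^{\lambda\phi}\|v\|_2\le C\lambda^N\max_\phi e^{\lambda\phi}\|\tau Pv\|_2
\]
for smooth $v$ with $\p_\nu v=0$ that vanish at $\phi=\pm1/2$, where $C$ is independent of $\tau$.

We take $v=\chi(\phi)w$ with $\chi(-1/2)=0$ and $\chi=1$ on $[-1/4,1/2]$. Setting $S(\lambda):=\max_\phi e^{\lambda\phi}\|w\|_2$ and $\e:=S(0)$, we infer from \eqref{interp} that
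\[
S(\lambda)\le C\lambda^N\big(S(2\lambda/3)^{3/2}+\e e^{-\lambda/4}\big)\,,\qquad\lambda\ge1\,.
\]
Since $\e\to0$ as $\tau\to0$, Lemma~\ref{L4} shows for small $\tau$ that $S(\lambda)\le1$ for all $\lambda\ge1$. Hence $w=0$ where $\phi>0$.\qed

\subsection*{Proof of Corollary~\ref{C1}}
Let $r_j:=2^{-j}r_\0$. For each $x_0\in\ov\0$, the balls $B^{r_j}$ from \eqref{balls} are pairwise disjoint. We claim that
\begin{equation}\label{sum}
\sum_{j\ge0}\osc(v,B^{r_j})^q\le C\|v\|_\X^q\,,\qquad v\in\X\,.
\end{equation}
For $W^1_n$ this is Poincar\'e's inequality. For $B^{n/p}_{p,q}$ with $p>n$, note that $\osc(v,B^r)\le Cr^{-n/p}\omega_p(v,r)$, where $\omega_p$ is the $L_p$-modulus of continuity, and use the characterization of the Besov norm by differences. The remaining cases follow from the embeddings $B^{n/p}_{p,q}\hookrightarrow B^{n/\tilde p}_{\tilde p,q}$ and $H^{n/p}_p\hookrightarrow B^{n/\tilde p}_{\tilde p,p}$ for $\tilde p>\max\{p,n\}$, see \cite{Ja77}. Let $\delta$ be the constant of Theorem~\ref{T1} for $\ell=1/8$.\medskip

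\noindent{\bf (i)} By \eqref{sum}, at most $C\|u(t)\|_\X^q$ of the balls satisfy $\osc(u(t),B^{r_j})>\delta$. Thus, for each $x_0$, Theorem~\ref{T1}~(i) applies with $t_1=t_0=t$ and a radius
\[
r\ge c\min\{1,\sqrt t\}\exp\big(-C\|u(t)\|_\X^q\big)\,.
\]
Since $u$ is bounded, the estimate follows.\medskip

\noindent{\bf (ii)} Testing \eqref{P} with $h'(u)$ and using $\kappa<2$, we see that $u$ is a weak solution on $(0,T]$. We first show that some point $(T,x_0)$ is singular. Otherwise $u$ is continuous on $[T/2,T]\times\ov\0$, and $|\p_tu-a(u)\Delta u|\le C(1+|\nabla u|^2)$. The Neumann problem for a normally elliptic system with continuous coefficients has maximal $L_p$-regularity \cite{DHP07}. For $p>n+2$ and $D:=(T/2,T')\times\0$, we thus have
\[
\|u\|_{W^{1,2}_p(D)}\le C\big(1+\|\nabla u\|_{L_{2p}(D)}^2\big)
\]
uniformly in $T'<T$. We write $u$ as the sum of a smooth and a uniformly small function and apply the inequality $\|\nabla v\|_{2p}^2\le C\|v\|_\infty\|v\|_{W^2_p}$ to the latter. This gives $\|\nabla u\|_{L_{2p}(D)}^2\le\e\|u\|_{W^{1,2}_p(D)}+C_\e$ for each $\e>0$. Hence $u\in W^{1,2}_p((T/2,T)\times\0)$, and $\nabla u$ is bounded, contrary to our assumption.

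Let $(T,x_0)$ be singular. Then $u(T)\notin C(\ov\0)$ by Theorem~\ref{T1}~(ii), and $u(T)\notin\X$ by part (i). Moreover, Theorem~\ref{T1}~(i) with $t_0=T$ and $t_1=t$ shows that
\[
\osc(u(t),B^{r_j})>\delta\qquad\text{whenever}\quad\sqrt{(T-t)/\delta}\le r_j\le\delta\min\{1,\sqrt T\}\,.
\]
For $t$ close to $T$ there are at least $\frac12\log\frac1{T-t}$ such indices $j$. Now \eqref{rate} follows from \eqref{sum}.\qed

\section{Examples}\label{S6}

We first show that singularities do occur under \eqref{ASS} and that Corollary~\ref{C1} is optimal. We then verify \eqref{A2} for a population model.

\subsection{Example}\label{Ex1}
Let $n\ge3$ and $N=2$, and identify $\R^2$ with $\C$. Spiraling complex-valued profiles are also used by Mooney \cite{Mo17,Mo18}, for equations with anisotropic coefficients. For $t\le0$, $(t,x)\neq0$, and a small $\e>0$, we set
\[
\varrho:=|x|^2+e^{i\pi/4}t\,,\qquad\zeta:=\frac{|x|^2}{\varrho}\,,\qquad u:=\dv\big(x\varrho^{i\e}\big)=\varrho^{i\e}(n+2i\e\zeta)\,.
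\]
With $\theta:=\arg\varrho\in[-3\pi/4,0]$, we have
\[
\zeta=\frac{e^{i\pi/4}e^{-2i\theta}-e^{-i\pi/4}}{i\sqrt2}\,,\qquad\re\big(e^{-i\pi/4}\zeta\big)\le\sqrt2\,,\qquad\Big|\frac{d\zeta}{d\theta}\Big|=\sqrt2\,.
\]
Differentiation gives
\[
\nabla u=2i\e x\varrho^{i\e-1}(n+2-2\zeta+2i\e\zeta)\,,\qquad\p_t\big(x\varrho^{i\e}\big)=i\e e^{i\pi/4}x\varrho^{i\e-1}\,.
\]
Hence $\p_tu=\dv(\mathsf a\nabla u)$, where
\[
1/\mathsf a:=2e^{-i\pi/4}(n+2-2\zeta+2i\e\zeta)\,,\qquad\re(1/\mathsf a)\ge\sqrt2(n-2)-C\e>0\,.
\]
Both $\mathsf a$ and $|u|=e^{-\e\theta}|n+2i\e\zeta|$ are smooth functions of $\theta$, and
\[
\frac{d}{d\theta}\log|u|\le-\e\Big(1-\frac{2\sqrt2}{n-C\e}\Big)<0\,.
\]
Therefore $\mathsf a=a(u)$, with $a$ smooth near the closed annulus $K$ swept out by $u$. We extend $a$ smoothly to $\C$. Then \eqref{A2} holds with $h(y)=|y|^2/2$.

To obtain a solution to \eqref{P} on $(-1,0)\times B_2$, we replace $|x|^2$ in $\varrho$ and $\zeta$ by a smooth function that equals $|x|^2$ in $B_1$, is at least $1$ outside $B_1$, and is constant near $\p B_2$. The function $u=\varrho^{i\e}(n+2i\e\zeta)$ then takes values in $K$ and solves \eqref{P} with some $f=f(t,x)$ that is smooth on $[-1,0]\times\ov B_2$ and vanishes for $x\in B_1$. It blows up at $t=0$, since $u(0,x)=(n+2i\e)|x|^{2i\e}$ in $B_1$.

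Finally, $|\nabla u|\le C(|x|+|t|^{1/2})^{-1}$. This implies, for $p>n$ and $t$ close to zero,
\[
\|\nabla u(t)\|_n^n\le C\log\frac1{|t|}\,,\qquad r^{-n/p}\omega_p(u(t),r)\le C\min\big\{1,(r|t|^{-1/2})^{1-n/p}\big\}\,.
\]
Thus \eqref{rate} is attained, up to the constant, in $W^1_n$ and in $B^{n/p}_{p,q}$ with $p>n$, while $u(t)$ remains bounded in $B^{n/p}_{p,\infty}$.

\subsection{Example}
Consider the Shigesada--Kawasaki--Teramoto system for $N$ species,
\[
\p_tu_i=\Delta\Big[\Big(d_i+\sum_jb_{ij}u_j\Big)u_i\Big]+f_i(u)\,,\qquad1\le i\le N\,,
\]
with $d_i>0$, $b_{ij}\ge0$, continuous $f_i$, and Neumann boundary conditions. We assume the detailed balance condition $\pi_ib_{ij}=\pi_jb_{ji}$ for some $\pi_i>0$, see \cite{CDJ18}. Here
\[
a_{ij}(y)=\delta_{ij}\Big(d_i+\sum_lb_{il}y_l\Big)+b_{ij}y_i\,.
\]
Let $K=[0,R]^N$. Similarly as in \cite{BRZ22}, we regularize the Boltzmann entropy near the vacuum by setting $h(y):=\sum_i\pi_i\tilde y_i\log\tilde y_i$, where $\tilde y_i:=y_i+\e$ and $\e\in(0,1)$. For $y\in K$, detailed balance gives
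\[
h''(y)a(\tilde y)\xi\cdot\xi=\sum_i\frac{\pi_id_i}{\tilde y_i}\xi_i^2+\frac12\sum_{i,j}\pi_ib_{ij}\tilde y_i\tilde y_j\Big(\frac{\xi_i}{\tilde y_i}+\frac{\xi_j}{\tilde y_j}\Big)^2\,.
\]
Since $|a(\tilde y)-a(y)|\le C\e$ and $\e\le\tilde y_i\le R+1$, we also have
\[
\big|h''(y)(a(\tilde y)-a(y))\xi\cdot\xi\big|\le C\sqrt{\e(R+1)}\sum_i\frac{\xi_i^2}{\tilde y_i}\,.
\]
Hence \eqref{A2} holds for small $\e$. Theorem~\ref{T1} and Corollary~\ref{C1} therefore apply to all bounded non-negative solutions, and so does Theorem~\ref{T2} if $f=0$. In particular, such a solution can become singular at $(T,x_0)$ only if the densities $u(T)$ have an oscillatory discontinuity at $x_0$.

\end{document}
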